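\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ini}{\mathrm{in}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The localisation limit for a size-structured population\\ with growth, division and cross-diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doumic, Hecht, Hoffmann and Peurichard derived a nonlocal equation for cells that interact, grow and divide, and justified its localisation limit when growth and division are switched off. We prove the limit for the full equation. With positive diffusion, it holds under their hypotheses on the kernel in dimension $d\le3$, and for nonnegative decaying kernels in every dimension. For repulsive interactions and a H\"older continuous initial pressure, we show that the limit is unique, and for regular data we obtain the optimal rate of convergence. Without diffusion, the limit holds for data of bounded entropy when all sizes have the same mobility. When they do not, we construct data of bounded energy for which it fails.
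\end{abstract}

\section{Introduction}

A colony of cells may be described by following each cell, by a density that interacts with itself over a positive distance, or by a density that obeys a local equation. The passage from the second description to the third is called the localisation limit. We study it for the model of bacterial microcolonies introduced by Doumic, Hecht, Hoffmann and Peurichard \cite{DHHP}.

A cell has a position $x\in\R^d$ and a radius $r$ in a compact interval $I$. It grows at speed $g(r)$ and divides at rate $\beta(r)$ into two cells of radius $\sigma r$, where $\sigma=2^{-1/d}$. When the interaction has range $\ep$, the mesoscopic equation of \cite{DHHP} reads
\begin{equation}\label{meso}
\p_tu_\ep+\p_r(gu_\ep)+\beta u_\ep-D\Delta u_\ep-\nabla\cdot\big(u_\ep\nabla U_\ep[u_\ep]\big)=B_\ep u_\ep .
\end{equation}
Gradients and convolutions act on $x$ only. The birth term is
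\[
B_\ep f(r,x)=\frac2\sigma\,\beta\Big(\frac r\sigma\Big)\int_{\mathbb S^{d-1}}f\Big(\frac r\sigma,x+\ep\alpha r\omega\Big)\kappa(\mathrm d\omega),
\]
with $f$ extended by zero outside $I$. The interaction kernel is $K(r,r',\cdot)=\check\rho(r)*\rho(r')$, where $\check\rho(r,x)=\rho(r,-x)$. Thus, with $\rho_\ep(r,x)=\ep^{-d}\rho(r,x/\ep)$,
\[
U_\ep[f](r)=\check\rho_\ep(r)*Q_\ep f,\qquad Q_\ep f=\int_I\rho_\ep(r)*f(r)\dd r .
\]
Set $\gamma(r)=\int\rho(r,x)\dd x$. The formal limit of \eqref{meso} is the macroscopic equation
\begin{equation}\label{macro}
\p_tu+\p_r(gu)+\beta u-D\Delta u-\nabla\cdot(\gamma u\nabla p)=B_0u,\qquad p=\int_I\gamma u\dd r .
\end{equation}
We call $p$ the pressure and $\gamma$ the mobility.

For a single species, such limits go back to \cite{Oe90,LMG,Oe01,FP}. Finitely many species are treated in \cite{CDJ,JPZ,CG} with diffusion and in \cite{BE,DHPP} without. Proliferation is included in \cite{DDMS}, and a continuous trait in \cite{Da,DMS}, for cells that share one velocity field. For \eqref{meso}, Theorem~3 of \cite{DHHP} gives weak convergence of a subsequence when $g=\beta=0$ and $D>0$. That paper leaves the equation with growth and division open, and treats $D=0$ only numerically. The obstacle is that growth and division feed the interaction energy, or Rao entropy, $\frac12\|Q_\ep u_\ep\|_2^2$.

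Theorem~\ref{th:limit} establishes the limit with growth and division for $D>0$. It covers the kernels and data of \cite{DHHP} when $d\le3$, and nonnegative decaying kernels in every dimension. No entropy or moment bound is imposed on the data, and all averages over sizes converge strongly. The main point for $d\le3$ is that the heat kernel bounds the production of energy by the power $2/3$ of its dissipation. For general kernels and our class of data, $d\le3$ is optimal (Proposition~\ref{pr:dim}). As in \cite{FP,CG}, compactness comes from the energy dissipation together with the linear diffusion.

Theorem~\ref{th:unique} shows that \eqref{macro} has only one weak solution when the interaction is repulsive and the initial pressure is bounded and H\"older continuous. The whole sequence then converges. There is no restriction on the dimension or on the size of the data. The theorem applies in particular to finitely many species with different mobilities, for which \cite{CG} proves existence but obtains uniqueness only when the mobilities are equal. Theorem~\ref{th:rate} gives an error of order $\ep$ on any time interval, and of order $\ep^2$ for centred kernels; the latter order is optimal. Earlier error estimates concern smooth solutions for one species \cite{Oe01} or small data for several \cite{CDJ}.

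Theorems~\ref{th:equal} and \ref{th:counter} concern $D=0$. The limit holds, with growth and division, if $\gamma$ is constant and the initial entropy is bounded. If $\gamma$ is not constant, it fails for some data admitted in Theorem~\ref{th:limit}. The counterexample consists of thin layers of cells sorted by size, in the spirit of the segregated solutions of \cite{BGHP}. The layers move together, with a harmonic mean of their mobilities. This mean also appears in the work of Elbar \cite{El}, who excludes such oscillations for two species in one dimension, for approximations that satisfy a family of balance laws.

\begin{remark}\label{rk:gauss}
The simulations of \cite{DHHP} use $\rho(r,x)=\gamma(r)(2\pi r^2)^{-d/2}e^{-|x|^2/(2r^2)}$ with $\gamma(r)=r$ and $I=[0.2,1]$. For any positive $\gamma\in C^1(I)$, this kernel is centred and satisfies Assumption~\ref{as:rep} below.
\end{remark}

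Section~\ref{sec:setting} contains the assumptions and the energy identity. The limit is proved in Section~\ref{sec:limit}, uniqueness and the rate in Section~\ref{sec:unique}, and the results without diffusion in Section~\ref{sec:D0}. Section~\ref{sec:concl} states what remains open.

\section{The mesoscopic and macroscopic equations}\label{sec:setting}

We fix $T>0$ and $I=[r_*,R]$ with $0\le r_*<R$, and we write $\X=I\times\R^d$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. The parameter $\ep\in(0,1]$ runs through a sequence tending to $0$, and constants $C$ do not depend on it. For a function or a measure $u$ on $\X$ and for $\varphi\in C(I)$, we set
\[
u^\varphi=\int_I\varphi(r)\,u(\mathrm dr,\cdot).
\]
Narrow convergence means convergence against bounded continuous functions.

\subsection{Assumptions}

Assumptions \ref{as:gd}--\ref{as:init} are in force throughout.

\begin{assumption}[Growth and division]\label{as:gd}
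The functions $g\in C^1(I)$ and $\beta\in C(I)$ are nonnegative, $g(R)=0$, and $\beta(r)=0$ if $\sigma r<r_*$. Moreover $\alpha\ge0$, and $\kappa$ is an even probability measure. No cell enters through $r=r_*$.
\end{assumption}

The conditions at the endpoints keep the sizes in $I$. On a finite time interval they can always be arranged by taking $r_*=0$ and modifying $g$ beyond the largest size that is reached.

\begin{assumption}[Interaction function]\label{as:rho}
We have $\rho\in W^{1,1}(I;L^1(\R^d))$ and $\sup_r\|\rho(r)\|_{H^1}<\infty$.
\end{assumption}

The first condition is weaker than the hypothesis $\rho\in H^1(I;L^1)$ of \cite{DHHP}. It implies that $\rho(\cdot,x)$ is continuous for almost every $x$ and that $\bar\rho=\sup_r|\rho(r,\cdot)|$ is integrable. By Fourier transform, the second condition is equivalent to the boundedness of $D_x^2K$, which \cite{DHHP} assumes in order to solve \eqref{meso}. We use it for the same purpose, and no uniform estimate depends on it.

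\begin{assumption}[Initial data]\label{as:init}
Each $u_\ep^\ini$ is nonnegative and belongs to $L^\infty(I;L^1\cap L^2(\R^d))$, with no uniform bound in this space. The sequence converges narrowly to a finite measure $u^\ini$, and $\sup_\ep\|Q_\ep u_\ep^\ini\|_2<\infty$.
\end{assumption}

The data of \cite{DHHP} satisfy this after extraction of a subsequence. Some of our results use the following class of kernels.

\begin{assumption}[Repulsive kernel]\label{as:rep}
The function $\rho\in C^1(\X)$ is nonnegative, $\gamma>0$ on $I$, and $\rho+|\p_r\rho|+|\nabla\rho|\le C\langle x\rangle^{-d-3}$.
\end{assumption}

\subsection{Solutions and energy identity}

Growth and division act on test functions through
\[
L_\ep\phi(r,x)=g\,\p_r\phi+\beta(r)\Big(2\int\phi(\sigma r,x+\ep\alpha\sigma r\omega)\kappa(\mathrm d\omega)-\phi(r,x)\Big),\qquad L=L_0 .
\]
Let $T^\ep_t$ be the semigroup of $\p_tf+\p_r(gf)+\beta f=B_\ep f$. It is a bounded perturbation of the transport along $g$. It is positive, commutes with translations in $x$, and is bounded on every $L^j(I;L^s(\R^d))$, uniformly in $t\le T$ and $0\le\ep\le1$.

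For fixed $\ep$, the drift $\nabla U_\ep[f]$ and its gradient are bounded by $C_\ep\|f\|_1$. The usual fixed point argument therefore gives a unique global solution $u_\ep\ge0$ of \eqref{meso}, which lies in $L^\infty((0,T)\times I;L^1\cap L^2)$. If $D=0$, it is obtained by characteristics. If $D>0$, then $\nabla u_\ep\in L^2$ and, with $G_t$ the kernel of $e^{tD\Delta}$,
\begin{equation}\label{duhamel}
u_\ep(t)=G_t*T_t^\ep u_\ep^\ini+\int_0^t\nabla\cdot G_{t-\tau}*T^\ep_{t-\tau}J_\ep(\tau)\dd\tau .
\end{equation}
Here and below,
\[
q_\ep=Q_\ep u_\ep,\quad U_\ep=U_\ep[u_\ep],\quad J_\ep=u_\ep\nabla U_\ep,\quad n_\ep=\int_Iu_\ep\dd r,\quad\mathcal D_\ep(t)=\int_\X u_\ep|\nabla U_\ep|^2 .
\]

\begin{definition}\label{def}
A weak solution of \eqref{macro} is a narrowly continuous curve $(u(t))_{0\le t\le T}$ of finite nonnegative measures on $\X$, with $u(0)=u^\ini$, which has the following properties. The marginal $n=u^1$ has a density for almost every $t$. The functions $p=u^\gamma$ and $a=u^{\gamma^2}$ satisfy $p\in L^2(0,T;H^1)$ and $a|\nabla p|^2\in L^1((0,T)\times\R^d)$. For every $\varphi\in C^1(I)$, in the sense of distributions,
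\begin{equation}\label{weak}
\p_tu^\varphi-D\Delta u^\varphi-\nabla\cdot(u^{\gamma\varphi}\nabla p)=u^{L\varphi}.
\end{equation}
\end{definition}

The flux in \eqref{weak} is integrable because $|u^{\gamma\varphi}|^2\le\|\varphi\|_\infty^2\,an$.

The effect of growth and division on $q_\ep$ is described by the kernel
\[
\Lambda(r,x)=g\,\p_r\rho+\beta(r)\Big(2\int\rho(\sigma r,x-\alpha\sigma r\omega)\kappa(\mathrm d\omega)-\rho(r,x)\Big).
\]
We rescale it like $\rho$ and set $S_\ep f=\int_I\Lambda_\ep(r)*f(r)\dd r$. Testing \eqref{meso} with $\check\rho_\ep(r)*\zeta$, for $\zeta\in C_c^\infty(\R^d)$, gives
\begin{equation}\label{eq:q}
\p_tq_\ep-D\Delta q_\ep=\nabla\cdot Q_\ep J_\ep+S_\ep u_\ep .
\end{equation}
For fixed $\ep$ we have $q_\ep\in L^2(0,T;H^1)$ and $\p_tq_\ep\in L^2(0,T;H^{-1})$. Hence
\begin{equation}\label{energy}
\frac12\ddt\|q_\ep\|_2^2+D\|\nabla q_\ep\|_2^2+\mathcal D_\ep=\int_{\R^d}q_\ep\,S_\ep u_\ep .
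\end{equation}

\begin{lemma}\label{le:dom}
Under Assumption~\ref{as:rep}, there is a finite measure $\nu\ge0$ on $\R^d$ such that $|\Lambda(r)|+|x|\rho(r)\le\nu*\rho(r)$ for every $r\in I$.
\end{lemma}

\begin{proof}
The left-hand side is at most $C\langle x\rangle^{-d-1}$. Since $\langle x-y\rangle\le\sqrt2\langle x\rangle\langle y\rangle$,
\[
\int\langle x-y\rangle^{-d-1}\rho(r,y)\dd y\ge c\,\langle x\rangle^{-d-1}\int\langle y\rangle^{-d-1}\rho(r,y)\dd y .
\]
The last integral is positive and continuous on $I$. We take for $\nu$ a large multiple of $\langle x\rangle^{-d-1}\mathrm dx$.
\end{proof}

\section{Localisation limit with growth and division}\label{sec:limit}

\begin{theorem}\label{th:limit}
Let $D>0$, and suppose that one of the following conditions holds.
\begin{itemize}
\item[(a)] $d\le3$, $\rho\in H^1(I;L^1)$, and $u_\ep^\ini$ is bounded in $L^\infty(I;L^1)$.
\item[(b)] $d\le3$ and $\rho\in W^{1,\infty}(I;L^1)$.
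\item[(c)] $d$ is arbitrary, and $|\Lambda(r)|\le\nu*\rho(r)$ for some finite measure $\nu\ge0$ and almost every $r$.
\end{itemize}
Then there are a subsequence and a weak solution $u$ of \eqref{macro} such that $u_\ep(t)\to u(t)$ narrowly, uniformly in $t\in[0,T]$, and
\[
u_\ep^\varphi\to u^\varphi\ \text{ in }L^1((0,T)\times\R^d)\ \text{ for all }\varphi\in C(I),\qquad q_\ep\to p\ \text{ in }L^2((0,T)\times\R^d).
\]
\end{theorem}

In dimension $d\le3$, condition (a) follows from the hypotheses of \cite[Theorem~3]{DHHP} on the kernel and the data. Condition (c) holds under Assumption~\ref{as:rep}. It also holds for every kernel when $g=\beta=0$, with $\nu=0$, so the situation of that theorem is included in all dimensions.

We first bound the energy, then obtain compactness of the size averages, and finally identify the flux by truncating the density.

\subsection{A priori estimates}

\begin{proposition}\label{pr:est}
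Under the hypotheses of Theorem~\ref{th:limit}, and also for $D=0$ in case (c),
\begin{equation}\label{est}
\sup_{t\le T}\big(\|u_\ep(t)\|_1+\|q_\ep(t)\|_2^2\big)+\int_0^T\big(D\|\nabla q_\ep\|_2^2+\mathcal D_\ep\big)\dd t\le C .
\end{equation}
In particular, $J_\ep$ is bounded in $L^2(0,T;L^1(\X))$.
\end{proposition}

\begin{proof}
\emph{Step 1. Mass, and case (c).} The mass is bounded because $\ddt\int u_\ep=\int\beta u_\ep$. In case (c), the positivity of $u_\ep$ gives $|S_\ep u_\ep|\le\nu_\ep*q_\ep$, where $\nu_\ep$ is the image of $\nu$ under $x\mapsto\ep x$. Thus $\|S_\ep u_\ep\|_2\le C\|q_\ep\|_2$, and \eqref{est} follows from \eqref{energy} and Gr\"onwall's lemma.

\medskip\noindent
\emph{Step 2. Smoothing for $d\le3$.} Set
\[
N(t)=\int_I\|u_\ep(t,r)\|_2\dd r,\qquad\mathcal A(t)=\int_0^t\mathcal D_\ep .
\]
Both are bounded for fixed $\ep$. H\"older's inequality in $x$, followed by the Cauchy--Schwarz inequality in $r$, gives
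\[
\int_I\|J_\ep(r)\|_{4/3}\dd r\le\int_I\|\sqrt{u_\ep}\,\nabla U_\ep(r)\|_2\,\|u_\ep(r)\|_2^{1/2}\dd r\le(\mathcal D_\ep N)^{1/2}.
\]
Convolution with $G_t$ maps $L^1$ to $L^2$ with norm $Ct^{-d/4}$, and convolution with $\nabla G_t$ maps $L^{4/3}$ to $L^2$ with norm $Ct^{-1/2-d/8}$. By \eqref{duhamel},
\[
N(t)\le Ct^{-d/4}+C\int_0^t(t-\tau)^{-\frac12-\frac d8}(\mathcal D_\ep N)^{1/2}(\tau)\dd\tau .
\]
Both singularities are integrable, since $d\le3$. Integration in time gives $\int_0^tN\le C+C\mathcal A(t)^{1/2}(\int_0^tN)^{1/2}$, and therefore
\begin{equation}\label{smooth}
\int_0^tN\le C\big(1+\mathcal A(t)\big).
\end{equation}

\medskip\noindent
\emph{Step 3. Cases (a) and (b).} Let $\lambda(r)=\|\Lambda(r)\|_1$ and $m(t,r)=\|u_\ep(t,r)\|_1$. We claim that $\int_I\lambda^{3/2}m\dd r\le C$. In case (b), $\lambda$ is bounded. In case (a), $\lambda\in L^2(I)$, and $m$ is bounded because it solves the linear growth--division equation with bounded data.

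Since $\|f\|_{6/5}\le\|f\|_1^{2/3}\|f\|_2^{1/3}$, we obtain
\[
\|S_\ep u_\ep\|_{6/5}\le\int_I\lambda\,m^{2/3}\|u_\ep(r)\|_2^{1/3}\dd r\le\Big(\int_I\lambda^{3/2}m\dd r\Big)^{2/3}N^{1/3}\le CN^{1/3}.
\]
For $d\le3$ we have $H^1\subset L^6$, so the right-hand side of \eqref{energy} is at most $\frac D2\|q_\ep\|_{H^1}^2+CN^{2/3}$. By \eqref{smooth} and H\"older's inequality in time,
\[
\frac12\|q_\ep(t)\|_2^2+\frac D2\int_0^t\|\nabla q_\ep\|_2^2+\mathcal A(t)\le C+\frac D2\int_0^t\|q_\ep\|_2^2+C\big(1+\mathcal A(t)\big)^{2/3}.
\]
The last term is at most $\frac12\mathcal A(t)+C$, and Gr\"onwall's lemma concludes the proof.
\end{proof}

\subsection{Compactness}\label{sec:compact}

\emph{Step 1. Narrow compactness.} This step is valid for $D\ge0$. Let $0\le\chi\le1$ be smooth, equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. For $\ell\ge1$, testing with $\chi(x/\ell)$ gives
\[
\ddt\int\chi(x/\ell)u_\ep\le\|\beta\|_\infty\int\chi(x/\ell)u_\ep+\frac C\ell\big(1+\|J_\ep\|_1\big).
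\]
Hence the measures $u_\ep(t)$ are tight, uniformly in $\ep$ and $t$. For a smooth compactly supported $\phi$, the functions $t\mapsto\int\phi u_\ep(t)$ are uniformly $\frac12$-H\"older by Proposition~\ref{pr:est}. The Arzel\`a--Ascoli theorem gives a subsequence such that $u_\ep(t)\to u(t)$ narrowly, uniformly in $t$.

\medskip\noindent
\emph{Step 2. Size averages.} Let $D>0$, write $\delta_hf=f(\cdot+h)-f$, and set $\omega(h)=\sup_\ep\|\delta_hu_\ep\|_{L^1((0,T)\times\X)}$. By \eqref{duhamel} and dominated convergence,
\[
\omega(h)\le C\int_0^T\big(\|\delta_hG_t\|_1+\|\delta_h\nabla G_t\|_1\big)\dd t\longrightarrow0\qquad\text{as }h\to0 .
\]
Let $\eta_\delta$ be a standard mollifier in $x$. For fixed $\delta$, the functions $\eta_\delta*u_\ep^\varphi$ converge pointwise and are bounded and tight, so they converge in $L^1((0,T)\times\R^d)$. Their distance to $u_\ep^\varphi$ is at most $\|\varphi\|_\infty\sup_{|h|\le\delta}\omega(h)$. Therefore $u_\ep^\varphi\to u^\varphi$ in $L^1$. In particular $n_\ep\to n$ in $L^1$, and $n_\ep$ is uniformly integrable.

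\medskip\noindent
\emph{Step 3. Pressure.} We have $\|q_\ep-u_\ep^\gamma\|_{L^1}\le\int\bar\rho(z)\omega(\ep z)\dd z\to0$, so $q_\ep\to p$ in $L^1$. By \eqref{est} and the Gagliardo--Nirenberg inequality, $q_\ep$ is bounded in $L^{2+4/d}$. Thus $q_\ep\to p$ in $L^2$ and $\nabla q_\ep\rightharpoonup\nabla p$ in $L^2$.

\subsection{Convergence}

Fix $\varphi\in C(I)$ and a bounded measurable vector field $\psi(t,x)$. Let $\chi_k:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,k]$ and to $0$ on $[2k,\infty)$. In this subsection, integrals run over all variables, including time. We first show that
\begin{equation}\label{trunc}
\int\chi_k(n_\ep)\,\varphi\,\psi\cdot J_\ep\longrightarrow\int\chi_k(n)\,u^{\gamma\varphi}\,\psi\cdot\nabla p .
\end{equation}
Let $\sum_j\theta_j(r)\rho(r_j,x)$ be the piecewise affine interpolant of $\rho$ on a grid $(r_j)$ of $I$, and let $e(x)$ be the supremum over $r$ of the interpolation error. Since $e\le2\bar\rho$ and $\rho(\cdot,x)$ is continuous, $\|e\|_1$ tends to $0$ with the mesh. The functions $\chi_k(n_\ep)n_\ep$ are bounded in $L^2$. Replacing $\nabla U_\ep$ by $\sum_j\theta_j\,\check\rho_\ep(r_j)*\nabla q_\ep$ therefore changes the left-hand side of \eqref{trunc} by at most $C_k\|e\|_1$. The same bound holds when $\gamma$ is replaced by $\sum_j\theta_j\gamma(r_j)$ in $u^{\gamma\varphi}$. Finally, for each $j$,
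\[
\chi_k(n_\ep)u_\ep^{\varphi\theta_j}\to\chi_k(n)u^{\varphi\theta_j}\ \text{ in }L^2,\qquad\check\rho_\ep(r_j)*\nabla q_\ep\rightharpoonup\gamma(r_j)\nabla p\ \text{ in }L^2 .
\]
This proves \eqref{trunc}.

Take $\varphi=\gamma$ and $\psi=\mathbf 1_{E_k}\nabla p$, where $E_k=\{n\le k,\ |\nabla p|\le k\}$. By \eqref{est} and the Cauchy--Schwarz inequality, \eqref{trunc} gives $\int_{E_k}a|\nabla p|^2\le C(\int_{E_k}a|\nabla p|^2)^{1/2}$, with $C$ independent of $k$. Hence $a|\nabla p|^2\in L^1$.

For general $\varphi$ and $\psi$,
\[
\Big|\int\big(1-\chi_k(n_\ep)\big)\varphi\,\psi\cdot J_\ep\Big|\le C\Big(\int_{\{n_\ep>k\}}n_\ep\Big)^{1/2},
\]
which tends to $0$ as $k\to\infty$, uniformly in $\ep$. Thus $\int_I\varphi J_\ep\dd r\rightharpoonup u^{\gamma\varphi}\nabla p$ in $L^1$. The other terms of the equation are linear, and $L_\ep(\varphi\zeta)\to(L\varphi)\zeta$ uniformly for $\varphi\in C^1(I)$ and $\zeta\in C_c^\infty$. We obtain \eqref{weak}, and Theorem~\ref{th:limit} is proved. \qed

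\subsection{The role of the dimension}

\begin{proposition}\label{pr:dim}
Case (b) of Theorem~\ref{th:limit} is false in every dimension $d\ge4$.
\end{proposition}

\begin{proof}
Take $r_*=0$, $\rho(r,x)=rG_1(x)$, $\beta=0$, and $g=1$ near $0$. Let $u_\ep^\ini$ be the uniform probability density on $\{r\le R\ep^d,\ |x|\le\ep\}$. Then $\|Q_\ep u_\ep^\ini\|_2\le C\ep^{d/2}$ and $u^\ini=\delta_{(0,0)}$.

Suppose that a weak solution exists. Its size marginal solves a transport equation, so it equals $\delta_t$ for small $t$, and $p=tn$. Using \eqref{weak} with $\varphi=1$, the cut-off $\chi$ of Section~\ref{sec:compact}, and $a|\nabla p|^2\in L^1$, we find
\[
\int\chi(x/\ell)\,n(t)\le C\big(t\ell^{-2}+\sqrt t\,\ell^{-1}\big).
\]
So half of the mass lies in a ball of radius $C\sqrt t$. The H\"older and Sobolev inequalities give $\frac12\le Ct^{(d+2)/4}\|\nabla n(t)\|_2$. Hence $\|\nabla p(t)\|_2^2\ge ct^{1-d/2}$, which is not integrable at $0$. This contradicts Definition~\ref{def}.
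\end{proof}

\section{Uniqueness of the limit and rate of convergence}\label{sec:unique}

\subsection{Regularity of the pressure and uniqueness}

\begin{theorem}\label{th:unique}
Let $D>0$ and $d\ge1$. Suppose that $\gamma\in C^1(I)$ is nonnegative and that
\begin{equation}\label{gam}
|g(r)\gamma'(r)|+\beta(r)\gamma(\sigma r)\le C\gamma(r).
\end{equation}
Let $u^\ini\ge0$ be a finite measure whose pressure $p^\ini=(u^\ini)^\gamma$ is bounded and uniformly H\"older continuous. Then \eqref{macro} has at most one weak solution. Its pressure is bounded and H\"older continuous, and for some $\theta\in(0,1)$,
\begin{equation}\label{grad}
\|\nabla p(t)\|_\infty\le Ct^{(\theta-1)/2}.
\end{equation}
For such $\gamma$ and $u^\ini$, the whole sequence converges in Theorem~\ref{th:limit}.
\end{theorem}

Condition \eqref{gam} is automatic if $\gamma>0$ on $I$, or if $g=\beta=0$. The proof rests on the scalar equation obtained by taking $\varphi=\gamma$ in \eqref{weak}:
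\begin{equation}\label{eq:p}
\p_tp=\nabla\cdot\big((D+a)\nabla p\big)+S,\qquad0\le a\le C_0p,\quad|S|\le C_0p,
\end{equation}
where $S=u^{L\gamma}$. Since $a$ is not yet known to be bounded, we need a chain rule.

\begin{lemma}\label{le:chain}
Let $D\ge0$. Let $p\ge0$ be a narrowly continuous solution of \eqref{eq:p}, with $p\in L^2(0,T;H^1)$ and $a|\nabla p|^2\in L^1$. Let $F(0)=F'(0)=0$ and $F''\in C_c([0,\infty))$. If $p(t_1)$ and $p(t_2)$ belong to $L^1$, then
\[
\int F(p(t_2))-\int F(p(t_1))=\int_{t_1}^{t_2}\!\!\int\Big(F'(p)S-F''(p)(D+a)|\nabla p|^2\Big).
\]
\end{lemma}

\begin{proof}
Apply the ordinary chain rule to $p_\delta=\eta_\delta*p$ and let $\delta\to0$. Only the term $F''(p_\delta)\nabla p_\delta\cdot\eta_\delta*(a\nabla p)$ needs an argument. Where $F''(p_\delta)\neq0$, we have $\eta_\delta*a\le C_0p_\delta\le C$, so that
\[
|\eta_\delta*(a\nabla p)|^2\le(\eta_\delta*a)\;\eta_\delta*(a|\nabla p|^2)\le C\,\eta_\delta*(a|\nabla p|^2).
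\]
The term is thus dominated by $C\eta_\delta*((1+a)|\nabla p|^2)$, which converges in $L^1$. We conclude by dominated convergence.
\end{proof}

We shall use three classical facts. They concern solutions $v\in C([0,T];L^2)\cap L^2(0,T;H^1)$ of $\p_tv=\nabla\cdot(A\nabla v+F)+f$, where the scalar coefficient $A$ lies between two positive constants.
\begin{itemize}
\item[(P1)] If $F=0$, if $v$ and $f$ are bounded, and if $v(0)$ is uniformly H\"older continuous, then $v$ is uniformly H\"older continuous on $[0,T]\times\R^d$ \cite[Chapter~III, \S10]{LSU}.
\item[(P2)] If $F=0$ and $A$ is H\"older continuous on $Z=(t_0-1,t_0]\times B_1(x_0)$, then $|\nabla v(t_0,x_0)|\le C(\operatorname{osc}_Zv+\|f\|_{L^\infty(Z)})$. The constant depends only on $d$ and on the ellipticity and H\"older bounds of $A$ \cite[Chapter~IV]{Li}.
\item[(P3)] Let $A$ be uniformly continuous and $2\le s<\infty$. If $F,f\in L^2\cap L^s$ and $v(0)\in H^1\cap W^{1,s}$, then $\|v\|_{L^s(0,T;W^{1,s})}\le C(\|F\|_s+\|f\|_s+\|v(0)\|_{W^{1,s}})$ \cite{Kr}.
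\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
\emph{Step 1. The pressure is bounded and H\"older continuous.} The function $e^{-C_0t}p$ satisfies an equation of the form \eqref{eq:p} with a nonpositive source. Let $k=\|p^\ini\|_\infty$, and apply Lemma~\ref{le:chain} with $F''$ positive on $(k,k+1)$ and zero elsewhere. This gives $p\le ke^{C_0t}$. So $a$ and $S$ are bounded, and $p\in C([0,T];L^2)$.

By (P1), $p$ is $\theta$-H\"older for the parabolic distance $|x|+|t|^{1/2}$, for some $\theta\in(0,1)$. Let $Z_\ell$ be a parabolic ball of radius $\ell\le1$ centred at $(t_0,x_0)$, intersected with $\{0<t<T\}$. Test \eqref{eq:p} with $(p-p(t_0,x_0))\zeta^2$, where $\zeta(x)$ is a cut-off at scale $\ell$. We get
\begin{equation}\label{morrey}
\int_{Z_\ell}|\nabla p|^2\le C\ell^{d+2\theta}.
\end{equation}

\medskip\noindent
\emph{Step 2. Regularity of the coefficient.} By \eqref{weak}, $\p_ta-D\Delta a=\nabla\cdot F+f$, with $F=u^{\gamma^3}\nabla p$ and $f=u^{L(\gamma^2)}$. Both $u^{\gamma^3}$ and $|f|$ are at most $Cp$, by \eqref{gam}. Hence $f$ is bounded, and \eqref{morrey} gives $\int_{Z_\ell}|F|\le C\ell^{d+1+\theta}$. Write
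\[
a(t)=G_t*a(0)+\tilde a(t),\qquad\tilde a(t)=\int_0^t\big(\nabla\cdot G_{t-\tau}*F+G_{t-\tau}*f\big)\dd\tau .
\]
We claim that $\tilde a$ is $\theta$-H\"older on $[0,T]\times\R^d$. This is standard for the term in $f$. The kernel $\nabla G$, extended by $0$ for $t\le0$, is smooth away from the origin and parabolically homogeneous of degree $-d-1$. Take two points at distance $h\le1$, and split the integral into dyadic shells of radius $\ell$ around them. The difference of the values of the term in $F$ is at most
\[
C\sum_{\ell\le2h}\ell^{-d-1}\ell^{d+1+\theta}+C\sum_{2h<\ell\le1}h\,\ell^{-d-2}\ell^{d+1+\theta}+Ch\le Ch^\theta .
\]
The term $Ch$ accounts for distances larger than $1$, where the kernel has Gaussian decay in $x$. This proves the claim.

Now fix $(t_0,x_0)$, set $\ell=\sqrt{t_0}/2$, and rescale $(t_0-\ell^2,t_0]\times B_\ell(x_0)$ to unit size. Since $a(0)$ is bounded, the H\"older norm of the rescaled coefficient is bounded independently of $(t_0,x_0)$. By (P2), $\ell|\nabla p(t_0,x_0)|\le C(\ell^\theta+\ell^2)$, which is \eqref{grad}.

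\medskip\noindent
\emph{Step 3. Uniqueness.} The closure of $L$ generates a positive semigroup on $C(I)$. Indeed, $C^1(I)$ is a core for the transport part and the rest is bounded. Write $\varphi_t=e^{tL}\varphi$. Equation \eqref{weak} gives, first on the domain of the generator and then for all $\varphi\in C(I)$,
\begin{equation}\label{duh0}
u^\varphi(t)=G_t*(u^\ini)^{\varphi_t}+\int_0^t\nabla\cdot G_{t-\tau}*\big(u^{\gamma\varphi_{t-\tau}}\nabla p\big)(\tau)\dd\tau .
\end{equation}
Since $L\gamma\le C\gamma$, the inequality $|\varphi|\le\gamma$ implies $|\varphi_t|\le e^{Ct}\gamma$.

Let $u_1,u_2$ be two solutions. Set $w=u_1-u_2$, $\pi=p_1-p_2$, and
\[
Y(t)=\sup_{|\varphi|\le\gamma}\|w^\varphi(t)\|_2,\qquad M(t)=1+\|\nabla p_2(t)\|_\infty .
\]
The function $Y$ is bounded, and $M\in L^k(0,T)$ for some $k>2$ by \eqref{grad}. We have
\[
\p_t\pi=\nabla\cdot\big((D+a_1)\nabla\pi+w^{\gamma^2}\nabla p_2\big)+w^{L\gamma},\qquad\pi(0)=0 .
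\]
Testing with $\pi$ gives $\int_0^t\|\nabla\pi\|_2^2\le C\int_0^tM^2Y^2$. On the other hand, \eqref{duh0} gives
\[
Y(t)\le C\int_0^t(t-\tau)^{-1/2}\big(MY+\|\nabla\pi\|_2\big)(\tau)\dd\tau .
\]
Define $j<\infty$ by $\frac1j+\frac1k=\frac12$. Convolution with $t^{-1/2}$ maps $L^2(0,T)$ to $L^j(0,T)$, so
\[
\|Y\|_{L^j(0,t)}\le C\|MY\|_{L^2(0,t)}\le C\|M\|_{L^k(0,t)}\|Y\|_{L^j(0,t)}.
\]
Thus $Y=0$ on a short interval. Repeating the argument on finitely many intervals where $\|M\|_{L^k}$ is small, we get $Y=0$ on $[0,T]$. The right-hand side of \eqref{duh0} is then the same for $u_1$ and $u_2$, for every $\varphi$. Hence $u_1=u_2$.
\end{proof}

\subsection{Rate of convergence}

\begin{theorem}\label{th:rate}
Let $D>0$ and $d\ge1$, let Assumption~\ref{as:rep} hold, and let $u^\ini\in L^\infty(I;W^{3,1}\cap W^{3,\infty}(\R^d))$. Set $k=2$ if $\int x\rho(r,x)\dd x=0$ for all $r$, and $k=1$ otherwise. Then the weak solution $u$ of \eqref{macro} satisfies
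\[
\sup_{t\le T}\|u_\ep(t)-u(t)\|_{L^1(\X)+L^2(\X)}+\|q_\ep-p\|_{L^2(0,T;H^1)}\le C\big(\ep^k+\|u_\ep^\ini-u^\ini\|_{L^2(\X)}\big).
\]
In general $\ep^2$ cannot be replaced by $o(\ep^2)$, even when $u_\ep^\ini=u^\ini$.
\end{theorem}

The proof combines a modulated energy with an entropy-like functional, an idea from the theory of mean-field limits \cite{Se,BJW}. We have no uniform upper bound on $u_\ep$ and no lower bound on $u$. We therefore use a functional that is quadratic for small errors and linear for large ones. A different way of avoiding lower bounds, for bounded solutions, is given in \cite{GHJ}.

\begin{proof}
\emph{Step 1. Regularity of $u$.} Regard \eqref{duh0} as a linear equation for $u$, with $p$ given. By \eqref{grad}, it is solved by contraction on short time intervals, both for finite measures and in $L^1\cap L^\infty(\X)$. Hence $u\in L^\infty(0,T;L^1\cap L^\infty(\X))$. Also, $a$ is uniformly continuous, by Step~2 above and because $a(0)$ is Lipschitz.

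Let $\mathcal L=\bigcap_{2\le s<\infty}L^s((0,T)\times\X)$. This space is stable under products and under integration in $r$. Let $0\le j\le2$, and suppose that the $x$-derivatives of $u$ of order at most $j$ belong to $\mathcal L$. The same then holds for $p$, $a$ and $S$. Differentiating \eqref{eq:p} $j$ times gives
\[
\p_t\p^jp=\nabla\cdot\big((D+a)\nabla\p^jp+F_j\big)+\p^jS,
\]
where $F_j$ is a sum of terms $\p^ia\,\nabla\p^{j-i}p$ with $1\le i\le j$. So $F_j\in\mathcal L$, and (P3) yields $\nabla\p^jp\in\mathcal L$. For $j\geq1$, this is justified by taking the last derivative as a difference quotient.

It follows that $v=\p^ju$ solves $\p_tv+g\p_rv-D\Delta v=\nabla\cdot F+f$, where $F=\p^j(\gamma u\nabla p)$ and $f=B_0v-(g'+\beta)v$ belong to $\mathcal L$. Along each characteristic of $g$ this is a heat equation. We extend $g$ to the left of $r_*$, and $v$ by zero, so that all characteristics start at $t=0$. Apply (P3) on each of them and integrate over the starting point. The Jacobian of the flow is bounded above and below, so $\nabla v\in\mathcal L$. The same argument gives $v\in C([0,T];L^2(\X))$.

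By induction, the $x$-derivatives of $u$ of order at most $3$ belong to $\mathcal L$. By Sobolev embedding, the function $M(t)=1+\int_I\|\nabla u(t,r)\|_\infty\dd r$ belongs to $L^2(0,T)$. Moreover $|\nabla U_\ep[u]|\le CM$.

\medskip\noindent
\emph{Step 2. Equation for the error.} Set $w=u_\ep-u$, $z=Q_\ep w$ and $V=U_\ep[w]$. Then
\begin{equation}\label{eq:w}
\p_tw+\p_r(gw)+\beta w-D\Delta w-B_\ep w=\nabla\cdot(u_\ep\nabla V+J')+e_\ep',
\end{equation}
where
\[
J'=w\nabla U_\ep[u]+ue_\ep,\qquad e_\ep=\nabla U_\ep[u]-\gamma\nabla p,\qquad e_\ep'=(B_\ep-B_0)u .
\]
Taylor's formula gives $\|\rho_\ep(r)*f-\gamma(r)f\|_2\le C\ep^k\|f\|_{H^k}$, and likewise for $\check\rho$. Since $\kappa$ is even, it also gives $\|e_\ep'\|_{L^2}\le C\ep^2$. Hence
\begin{equation}\label{consist}
\|Q_\ep u-p\|_{L^2(0,T;H^1)}+\|e_\ep\|_{L^2((0,T)\times\X)}+\|e_\ep'\|_{L^2((0,T)\times\X)}\le C\ep^k .
\end{equation}
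With $\Phi(w)=\langle w\rangle-1$, define
\[
H=\int_\X\Phi(w),\qquad E=\frac12\|z\|_2^2,\qquad\mathcal D=\int_\X u_\ep|\nabla V|^2,\qquad\mathcal R=M^2(E+H)+\|e_\ep\|_2^2+\|e_\ep'\|_2^2 .
\]
We shall use the elementary inequalities
\[
0\le\Phi''\le\langle w\rangle^{-1},\qquad\Phi'(w)^2\le w\Phi'(w)=\frac{w^2}{\langle w\rangle}\le2\Phi(w),\qquad u_\ep\le C\langle w\rangle\le C'(1+u_\ep).
\]
The last one holds because $u$ is bounded. They imply
\begin{equation}\label{weights}
\int_\X\frac{|J'|^2}{\langle w\rangle}\le C\mathcal R,\qquad\int_\X\frac{|u_\ep\nabla V|^2}{\langle w\rangle}\le C\mathcal D,\qquad\int_\X\langle w\rangle|\nabla V|^2\le C\big(\|\nabla z\|_2^2+\mathcal D\big).
\end{equation}
Finally, split $w=w_1+w_2$ with $w_2=w\mathbf 1_{\{w>1\}}$. Since $w\ge-\|u\|_\infty$, we have
\begin{equation}\label{split}
w_2\ge0,\qquad\|w_1\|_2^2+\|w_2\|_1\le CH .
\end{equation}

\medskip\noindent
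\emph{Step 3. Stability.} Multiply \eqref{eq:w} by $\Phi'(w)$. The growth term contributes $-\int g'(w\Phi'-\Phi)\le CH$, and the loss term has a favourable sign. The operator $B_\ep$ is bounded on $L^1$ and on $L^2$, and $|\Phi'|\le1$, so \eqref{split} gives $\int\Phi'(w)B_\ep w\le CH$. By Young's inequality, the diffusion and the flux together contribute at most $\frac1{4D}\int\Phi''(w)|u_\ep\nabla V+J'|^2$. By \eqref{weights},
\begin{equation}\label{H}
H'\le C\mathcal D+C\mathcal R .
\end{equation}
The computation that led to \eqref{energy} gives
\[
E'+D\|\nabla z\|_2^2+\mathcal D=-\int_\X J'\cdot\nabla V+\int_{\R^d}z\,(S_\ep w+Q_\ep e_\ep').
\]
By \eqref{weights}, the first integral is at most $\frac12(D\|\nabla z\|_2^2+\mathcal D)+C\mathcal R$ in absolute value. For the second, we have $\|S_\ep w_1\|_2^2\le CH$. Since $w_2\ge0$, Lemma~\ref{le:dom} gives
\[
|S_\ep w_2|\le\nu_\ep*Q_\ep w_2=\nu_\ep*(z-Q_\ep w_1).
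\]
Thus $\|S_\ep w\|_2^2\le C(E+H)$, and
\[
E'+\tfrac12\big(D\|\nabla z\|_2^2+\mathcal D\big)\le C\mathcal R .
\]
Add a small multiple of \eqref{H} and apply Gr\"onwall's lemma, using $M\in L^2$ and \eqref{consist}. We obtain
\begin{equation}\label{stab}
\sup_{t\le T}(E+H)+\int_0^T\big(\|\nabla z\|_2^2+\mathcal D\big)\le C\big(\ep^{2k}+\|w(0)\|_2^2\big).
\end{equation}
The mass is bounded, so \eqref{split} gives $\|w_1\|_2+\|w_2\|_1\le CH^{1/2}$. The estimate of the theorem follows from \eqref{stab} and \eqref{consist}.

\medskip\noindent
\emph{Step 4. Optimality.} Take the kernel of Remark~\ref{rk:gauss}, $g=\beta=0$, and $u_\ep^\ini=u^\ini=h(x)$, where $h\in C_c^\infty$ is nonnegative and not zero. Then $\ep^{-2}e_\ep\to\nabla U^{(2)}[u]$ in $L^2$, where
\[
U^{(2)}[u](r)=\tfrac12\gamma(r)\int_I\gamma(s)(r^2+s^2)\Delta u(s)\dd s .
\]
Suppose that $\sup_t\|w\|_{L^1+L^2}=o(\ep^2)$ along a sequence, and test \eqref{eq:w} with $\phi\in C_c^\infty((0,T)\times\X)$. The term $\int w\nabla V\cdot\nabla\phi$ is $O(\ep^4)$ by \eqref{weights} and \eqref{stab}. The terms that are linear in $w$ are $o(\ep^2)$. This includes $\int u\nabla V\cdot\nabla\phi=-\int w\,U_\ep[\nabla\cdot(u\nabla\phi)]$. Hence $\nabla\cdot(u\nabla U^{(2)}[u])=0$.

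Letting $t\to0$, we get $\nabla\cdot(h\nabla\Delta h)=0$. This is impossible, because $\int h\,x\cdot\nabla\Delta h=(1+\frac d2)\|\nabla h\|_2^2>0$.
\end{proof}

\section{Localisation limit without diffusion}\label{sec:D0}

In this section $D=0$, the dimension is arbitrary, and Assumption~\ref{as:rep} holds.

\begin{theorem}\label{th:equal}
Suppose that $\gamma$ is constant and that
\begin{equation}\label{entropy}
\sup_\ep\int_\X u_\ep^\ini\big(|x|^2+|\log u_\ep^\ini|\big)<\infty .
\end{equation}
Then a subsequence of $u_\ep$ converges narrowly, uniformly in time, to a weak solution of \eqref{macro}, and $q_\ep\to p$ in $L^2((0,T)\times\R^d)$.
\end{theorem}

Growth and division are allowed here, and the shape of $\rho(r)$ may depend on $r$.

\begin{theorem}\label{th:counter}
Suppose that $\gamma$ is not constant, and let $g=\beta=0$. There are a sequence $\ep\to0$ and data satisfying Assumption~\ref{as:init} such that $u_\ep(t)$ converges narrowly for every $t$, and the limit does not solve \eqref{macro} in the sense of distributions. The data are supported in a fixed compact set, and their marginals in $x$ and in $r$ are uniformly bounded. The limit is bounded and has a Lipschitz pressure.
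\end{theorem}

\subsection{A priori estimates}

Proposition~\ref{pr:est} and Step~1 of Section~\ref{sec:compact} still apply. We need two further estimates, both of the type used in \cite{LMG}.

\begin{lemma}\label{le:D0}
If \eqref{entropy} holds, then $\nabla q_\ep$ is bounded in $L^2((0,T)\times\R^d)$. Moreover, for every Lipschitz vector field $\Psi(x)$,
\begin{equation}\label{comm}
\Big|\int_\X\Psi\cdot J_\ep-\int_{\R^d}q_\ep\Psi\cdot\nabla q_\ep\Big|\le C\ep\operatorname{Lip}(\Psi)\|q_\ep\|_2\|\nabla q_\ep\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\ddt\int|x|^2u_\ep\le C\int\langle x\rangle^2u_\ep+\mathcal D_\ep$, so the second moment is bounded. This bounds $\int u_\ep\log_-u_\ep$. Computing along characteristics and using $\int u_\ep\Delta U_\ep=-\|\nabla q_\ep\|_2^2$, we find
\[
\ddt\int u_\ep\log u_\ep+\|\nabla q_\ep\|_2^2=-\int g'u_\ep+\int(1+\log u_\ep)(B_\ep u_\ep-\beta u_\ep).
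\]
We use $y\log s\le y\log_+y+s$ with $y=B_\ep u_\ep$ and $s=u_\ep$, and then Jensen's inequality for the convex function $y\log_+y$. The right-hand side is at most $C\int u_\ep(1+|\log u_\ep|)$, and Gr\"onwall's lemma gives the first claim.

For the second, write $\int\Psi\cdot J_\ep=\int Q_\ep(\Psi u_\ep)\cdot\nabla q_\ep$. By Lemma~\ref{le:dom}, $|Q_\ep(\Psi u_\ep)-\Psi q_\ep|\le\ep\operatorname{Lip}(\Psi)\,\nu_\ep*q_\ep$.
\end{proof}

\subsection{Convergence for a constant mobility}

\begin{proof}[Proof of Theorem~\ref{th:equal}]
We compare the energy identities before and after the limit, as in \cite{Da,DDMS}. Replacing $(\rho,u_\ep)$ by $(\rho/\gamma,\gamma^2u_\ep)$, we may assume that $\gamma=1$.

Extract a subsequence such that $u_\ep(t)\to u(t)$ narrowly. Then $q_\ep(t)\to n(t)$ narrowly, so $\eta_\delta*q_\ep\to\eta_\delta*n$ in $L^2$ for each $\delta$. Since $\nabla q_\ep$ is bounded in $L^2$, we obtain $q_\ep\to n$ and $\nabla q_\ep\rightharpoonup\nabla n$ in $L^2((0,T)\times\R^d)$. By \eqref{comm}, for every smooth compactly supported field $\Psi(t,x)$,
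\begin{equation}\label{totalflux}
\int\Psi\cdot J_\ep\longrightarrow\int n\,\Psi\cdot\nabla n .
\end{equation}
Hence $\p_tn=\nabla\cdot(n\nabla n)+u^\beta$. The limit in \eqref{totalflux} is at most $C(\int n|\Psi|^2)^{1/2}$, so $n|\nabla n|^2\in L^1$. Moreover $S_\ep u_\ep$ is bounded in $L^2$, and it converges weakly to $u^\beta$ because $\int\Lambda(r,x)\dd x=\beta(r)$.

After a further extraction, $q_\ep(t)\to n(t)$ in $L^2$ for almost every $t$. For two such times $t_1<t_2$, identity \eqref{energy} gives
\[
\lim_{\ep\to0}\int_{t_1}^{t_2}\mathcal D_\ep=\frac12\|n(t_1)\|_2^2-\frac12\|n(t_2)\|_2^2+\int_{t_1}^{t_2}\!\!\int n\,u^\beta=\int_{t_1}^{t_2}\!\!\int n|\nabla n|^2 .
\]
The second equality follows from Lemma~\ref{le:chain}, by letting $F''$ increase to $1$. Together with \eqref{totalflux}, this gives
\[
\lim_{\ep\to0}\int_{t_1}^{t_2}\!\!\int_\X u_\ep|\nabla U_\ep-\Psi|^2=\int_{t_1}^{t_2}\!\!\int n|\nabla n-\Psi|^2 .
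\]
The right-hand side can be made arbitrarily small by the choice of $\Psi$. Writing $J_\ep=u_\ep\Psi+u_\ep(\nabla U_\ep-\Psi)$, we deduce that $\int_I\varphi J_\ep\dd r\to u^\varphi\nabla n$ in the sense of distributions. This gives \eqref{weak}.
\end{proof}

\subsection{A counterexample for a variable mobility}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
We shift time to $[1,1+T]$ and set
\[
b=\frac1{d+2},\qquad y=\frac x{t^b},\qquad v(t,x)=\frac{bx}t .
\]
We construct solutions in which all cells move with a velocity close to $v$, whatever their size.

\medskip\noindent
\emph{Step 1. Layered profiles.} Choose $r_1<r_2<R$ with $\gamma(r_1)\ne\gamma(r_2)$. For an integer $k\ge1$, let
\begin{gather*}
R_k(y)=r_1+2(r_2-r_1)\operatorname{dist}\big(k\min(|y|,1),\mathbb Z\big),\qquad\gamma_k=\gamma\circ R_k,\\
P_k(y)=b\int_{|y|}^1\frac{s\dd s}{\gamma_k(s)}\qquad(y\in\R^d),
\end{gather*}
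where radial functions are identified with their profiles. The function $P_k$ is positive for $|y|<1$ and negative for $|y|>1$. The function $\pi(t,x)=t^{-db}P_k(y)$ satisfies
\begin{equation}\label{pi}
\nabla\pi=-\frac v{\gamma_k(y)},\qquad\p_t\pi+v\cdot\nabla\pi=-\frac{db}t\,\pi .
\end{equation}
For $0<\eta<R-r_2$, let $u_\ep$ solve \eqref{meso} with
\[
u_\ep(1,r,x)=\frac{P_k(x)_+}{\eta\,\gamma(r)}\,\mathbf 1_{\{R_k(x)\le r\le R_k(x)+\eta\}} .
\]
This datum has pressure $(P_k)_+$. Its marginal in $x$ is bounded independently of $k$ and $\eta$, and hence so is $\|q_\ep(1)\|_2$. Its marginal in $r$ is also bounded, because the set $\{|x|<1:\ r-\eta\le R_k(x)\le r\}$ has measure at most $C\eta$. For fixed $k$ and $\eta$, the datum is bounded and independent of $\ep$, so Lemma~\ref{le:D0} applies.

\medskip\noindent
\emph{Step 2. Modulated energy.} Set $W=\nabla U_\ep+v$, so that cells move with velocity $v-W$. Define
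\[
\mathcal W=\int_\X u_\ep|W|^2,\qquad\mathcal E=\frac12\|q_\ep\|_2^2-\int_\X\gamma\pi u_\ep+\frac12\|\pi_+\|_2^2 .
\]
Since $\pi\le\pi_+$ and $\pi_+$ is Lipschitz, we have $\int\gamma\pi u_\ep\le\int q_\ep\pi_++C\ep$. Thus $\mathcal E\ge-C\ep$. Also $\mathcal E(1)\to0$ as $\ep\to0$.

From \eqref{energy}, from \eqref{comm} with $\Psi=v$, and from \eqref{pi}, we obtain
\begin{align*}
\frac12\ddt\|q_\ep\|_2^2&=-\mathcal W+\int u_\ep v\cdot W+\int v\cdot J_\ep=-\mathcal W+\int u_\ep v\cdot W-\frac{db}{2t}\|q_\ep\|_2^2+o_\ep,\\
\ddt\int\gamma\pi u_\ep&=\int\frac\gamma{\gamma_k}\,u_\ep v\cdot W-\frac{db}t\int\gamma\pi u_\ep,\\
\frac12\ddt\|\pi_+\|_2^2&=-\frac{db}{2t}\|\pi_+\|_2^2,
\end{align*}
where $\int_1^{1+T}|o_\ep|\dd t\le C_{k,\eta}\,\ep$. Therefore
\[
\mathcal E'+\frac{db}t\,\mathcal E+\mathcal W=\int\Big(1-\frac\gamma{\gamma_k}\Big)u_\ep v\cdot W+o_\ep\le(\mathcal B\mathcal W)^{1/2}+o_\ep,
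\]
where
\[
\mathcal B=\int_\X u_\ep|\xi(r,y)|^2,\qquad\xi(r,y)=\Big(1-\frac{\gamma(r)}{\gamma_k(y)}\Big)y .
\]
The function $\xi$ is $C_k$-Lipschitz in $y$, because $\gamma_k$ is constant for $|y|\ge1$. Along the trajectory of a cell we have $\dot y=-t^{-b}W$. Hence $\mathcal B'\le C_k(\mathcal B\mathcal W)^{1/2}$. Initially $\mathcal B(1)\le C\eta^2$.

The quantity $\mathcal Z=\mathcal E+C\ep+\mathcal B$ is at least $\mathcal B$, and it satisfies
\[
\mathcal Z'+\tfrac12\mathcal W\le C_k\mathcal Z+C\ep+|o_\ep| .
\]
By Gr\"onwall's lemma, $\limsup_{\ep\to0}\int_1^{1+T}\mathcal W\le C_k\eta^2$. We choose first $\eta_k\le1/k$ and then $\ep_k\le1/k$ so that $\int_1^{1+T}\mathcal W\le1/k$.

\medskip\noindent
\emph{Step 3. The limit.} Let $c$ be the average of $1/\gamma$ on $[r_1,r_2]$. As $k\to\infty$, the values of $R_k$ in the unit ball become equidistributed in $[r_1,r_2]$. Thus $(P_k)_+\to P=\frac{bc}2(1-|x|^2)_+$ uniformly, and the data converge narrowly to
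\[
u^\ini(r,x)=\frac{P(x)}{(r_2-r_1)\gamma(r)}\,\mathbf 1_{[r_1,r_2]}(r).
\]
For a smooth test function $\phi$, we have $|\ddt\int\phi(r,y)u_{\ep_k}|\le C\mathcal W^{1/2}$. Hence $u_{\ep_k}(t)$ converges narrowly to $u(t,r,x)=t^{-db}u^\ini(r,y)$, which solves $\p_tu+\nabla\cdot(uv)=0$.

The pressure of $u$ is $p=t^{-db}P(y)$, and $\nabla p=-cv$ where $u>0$. If $u$ also solved \eqref{macro}, we would have $(c\gamma(r)-1)\p_tu=0$. Since $u(\cdot,r,\cdot)$ is not stationary for any $r\in[r_1,r_2]$, this would force $\gamma=1/c$ on $[r_1,r_2]$, contrary to the choice of $r_1$ and $r_2$.
\end{proof}

\section{Conclusion and perspectives}\label{sec:concl}

With positive diffusion, the macroscopic equation \eqref{macro}, derived formally in \cite{DHHP}, is the limit of the mesoscopic model with growth and division. For repulsive kernels and regular data the limit is unique in every dimension, and centred kernels approximate it at the optimal order $\ep^2$. Theorem~\ref{th:counter} shows that $D>0$ cannot be removed from Theorem~\ref{th:limit}, and Proposition~\ref{pr:dim} shows the same for $d\le3$ in case (b).

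Both counterexamples use data that concentrate, so that the entropy bound \eqref{entropy}, assumed in \cite{DHHP}, fails for them. Under that bound, two cases remain undecided: $D=0$ with a variable mobility, and $d\ge4$ with a kernel that does not satisfy condition (c). We have also not proved uniqueness when the initial pressure is discontinuous or when $\gamma$ changes sign.

\end{document}
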